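\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Om}{\Omega^{\circ}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{LCK metrics on Sankaran manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Sankaran manifolds carry locally conformally Kähler (LCK) metrics, and we compute their Lee classes. Up to bimeromorphism, existence is decided by one inequality on the logarithms of the defining units. As an application, every totally real number field of degree at least six gives both LCK Sankaran manifolds and Sankaran manifolds with no LCK bimeromorphic model.
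\end{abstract}

\maketitle

\section{Introduction}
A Hermitian manifold $X$ of complex dimension $n\ge 2$ is locally conformally Kähler (LCK) if its fundamental form $\omega_X$ satisfies
\[
d\omega_X=\theta\wedge\omega_X,\quad d\theta=0
\]
for some $1$-form $\theta$. The class $[\theta]\in H^1(X,\R)$ is called a Lee class of $X$. A basic problem of the subject is to decide which compact complex manifolds are LCK, and with which Lee classes (see \cite{OV} for a general account). Up to blow-ups, the standard non-Kähler examples are LCK manifolds with potential, Oeljeklaus--Toma manifolds and Kato manifolds \cite{OVV}.

Units of number fields give two classical generalizations of the Inoue surfaces. For the first one, due to Oeljeklaus and Toma, the existence problem is solved: an LCK metric exists exactly when the field has one complex place \cite{OT,DV}. The second one is due to Sankaran \cite{San}, who extended work of Tsuchihashi \cite{Tsu}. It starts from a group $\Gamma\cong\Z^b$ of units in a totally real field of degree $n$ and from an infinite $\Gamma$-invariant fan $\Sigma$. The result is a compact complex $n$-fold $X_\Sigma$ with fundamental group $\Gamma$. For $n=2$ one gets Inoue--Hirzebruch surfaces.

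For $b=1$ a good deal is known. LCK metrics on Inoue--Hirzebruch surfaces were found by Fujiki and Pontecorvo \cite{FP}, and on all Kato surfaces by Brunella \cite{Bru}. Istrati, Otiman, Pontecorvo and Ruggiero \cite{IOPR} characterized the LCK Kato manifolds of any dimension, and their toric Kato manifolds generalize Tsuchihashi's examples. Bounds on the Lee classes of such surfaces were obtained by Apostolov and Dloussky \cite{AD}. Brunella's construction and its extension in \cite{IOPR} use a global spherical shell, which is not available when $b\ge2$. To our knowledge, the existence problem has remained open for all $b\geq 2$. In this paper we solve it for every $b$.

Our results are stated in terms of positive numbers $a_1,\dots,a_b$, which are explicit rational functions of the logarithms of the units (see \eqref{eq:a}), and of their sum $\kappa$. The first $b$ embeddings of the field identify $H^1(X_\Sigma,\R)$ with $\R^b$. Put
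\[
\Lambda=\{q\in\R^b : 1+Q>0,\ q_i>a_i(1+Q)\text{ for all } i\},\quad Q=q_1+\dots+q_b .
\]
In Theorem~\ref{thm:lee} we prove that $q$ is a Lee class of $X_\Sigma$ if and only if $q\in\Lambda$ and the fan has a strictly convex support function with the automorphy prescribed by $q$. In Theorem~\ref{thm:main} we prove that $X_\Sigma$ is bimeromorphic to an LCK manifold if and only if
\[
\kappa<1 .
\]
In this case every $q\in\Lambda$ is a Lee class of some toric modification of $X_\Sigma$.

Section~3 contains a self-contained construction of the manifolds, in a setting which also allows complex eigenvalues. The obstructions are found in Section~4. The metrics are constructed in Section~5, and the fans that carry them in Section~6. We use the usual correspondence between toric Kähler forms and convex functions \cite{Gui,Ful}. The new difficulty is that the fan has infinitely many cones, which accumulate along a $b$-dimensional orthant. The inequalities defining $\Lambda$ come from convexity across this orthant.

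In Section~7 we compare the inequality $\kappa<1$ with the assumption that Sankaran imposes on the units. In its open form, that assumption turns out to be a pairwise version of the same inequality. The two conditions agree in dimension at most five, and they differ in every higher dimension.

\section{Preliminaries}
Let $X$ be a compact complex manifold with universal cover $Y$ and fundamental group $\Gamma$. Given a character $\chi\colon\Gamma\to\R_{>0}$, we call a function, form or current $\alpha$ \emph{automorphic} if $\gamma^*\alpha=\chi(\gamma)\alpha$ for all $\gamma\in\Gamma$. The class $-\log\chi\in H^1(X,\R)$ is a Lee class if and only if $Y$ has an automorphic Kähler form $\omega$. The correspondence is $\omega_X=e^{-f}\omega$, where $f\circ\gamma=f+\log\chi(\gamma)$.

We will glue potentials by the regularized maximum \cite[Lemma~I.5.18]{Dem}. Fix an even smooth probability density $\vartheta$ supported in $[-1,1]$. For finite families $t=(t_k)$ and $\eps=(\eps_k)$ with $\eps_k>0$, set
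\[
M_\eps(t)=\int\max_k\,(t_k+\eps_ks_k)\prod_k\vartheta(s_k)\,ds_k .
\]
This function is smooth, convex and nondecreasing in each $t_k$. It satisfies
\[
\max_k t_k\le M_\eps(t)\le\max_k(t_k+\eps_k),\quad M_\eps(t+c)=M_\eps(t)+c,
\]
and $M_{c\eps}(ct)=cM_\eps(t)$ for $c>0$. An index $k$ with $t_k+\eps_k\le\max_l(t_l-\eps_l)$ can be omitted without changing the value. Applied to smooth strictly plurisubharmonic functions, $M_\eps$ gives a function of the same kind.

We also need a homogeneous version. Let $\varrho$ be a smooth probability density supported in $[1/2,2]$ with mean $1$, and for $t_0,t_1>0$ put
\[
\widetilde M(t_0,t_1)=\int\max(t_0,st_1)\varrho(s)\,ds .
\]
Then $\widetilde M$ is smooth, convex and homogeneous of degree one. Its partial derivatives are nonnegative and never both zero. It equals $t_0$ if $t_0\ge2t_1$, and it equals $t_1$ if $t_1\geq 2t_0$.

For toric varieties we follow \cite{Ful}. For vectors $x\in\R^b_{>0}$ and $q\in\R^b$ we write $x^q=\prod_i x_i^{q_i}$.

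\section{Sankaran manifolds}
Let $N$ be a lattice of rank $n$, and suppose that
\[
N_\R=\R^b\oplus V,\quad V=V_1\oplus\dots\oplus V_g,\quad 1\le b<n,
\]
where the $V_j$ are nonzero Euclidean spaces. We write $y=(x,v)$ for points of $N_\R$. Let $\Gamma\cong\Z^b$ be a subgroup of $\mathrm{GL}(N)$ which multiplies each $x_i$ by a character $\lambda_i>0$ and acts on each $V_j$ by similarities of ratio $\nu_j$. We make two standing assumptions.
\begin{enumerate}[i)]
\item The map $\lambda=(\lambda_1,\dots,\lambda_b)$ embeds $\Gamma$ as a lattice in $\R_{>0}^b$. Thus $\nu_j=\lambda^{c_j}$ for a unique $c_j=(c_{1j},\dots,c_{bj})\in\R^b$.
\item For every $j$ one has $C_j:=\sum_ic_{ij}<1$.
\end{enumerate}
In Sankaran's case, $N$ is a full module in a totally real field and $\Gamma$ is a group of totally positive units preserving it. Then $\dim V_j=1$, and $\lambda_1,\dots,\lambda_b,\nu_1,\dots,\nu_g$ are the embeddings of the field. We discuss his hypothesis in Section~7.

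Elements of $\Gamma$ have determinant $\pm1$, so
\begin{equation}\label{eq:det}
\sum_j(\dim V_j)\,c_{ij}=-1\quad\text{for every } i.
\end{equation}
Define
\begin{equation}\label{eq:a}
a_{ij}=\frac{-c_{ij}}{1-C_j},\quad a_i=\max_ja_{ij},\quad \kappa=a_1+\dots+a_b .
\end{equation}
By \eqref{eq:det}, every $a_i$ is positive.

Put $\Omega=\R_{>0}^b\times V$, $L=\R_{>0}^b\times\{0\}$ and $\Om=\Omega\setminus L$. The function
\[
r(x,v)=\sum_j\big(|v_j|\,x^{-c_j}\big)^{1/(1-C_j)}
\]
is continuous on $\Omega$, $\Gamma$-invariant and homogeneous of degree one. It vanishes exactly on $L$. By i), the group $\Gamma$ acts properly on $\Omega$, and the sets $\{r\le R\}$ and $\{r=1\}$ are compact modulo $\Gamma$. In particular, $\Gamma$ acts properly and cocompactly on the set of rays of $\Om$.

\begin{definition}
A fan of rational polyhedral cones in $N_\R$ is \emph{admissible} if it is $\Gamma$-invariant, has finitely many orbits of cones, and has support $\Om\cup\{0\}$.
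\end{definition}

An admissible fan $\Sigma$ is locally finite in $\Om$, and $\Gamma$ permutes its nonzero cones freely. Let $e\in\Om$ be rational, and let $\tau$ be the smallest cone of $\Sigma$ containing $e$. Suppose that no cone of $\Sigma$ contains two distinct translates of $\tau$. Then the star subdivisions at the vectors $\gamma e$ can be performed simultaneously. We call the resulting admissible fan an \emph{elementary subdivision} of $\Sigma$. The next lemma is an equivariant form of a standard toric argument (compare \cite{DP}).

\begin{lemma}\label{lem:refine}
Let $\Sigma_0$ and $\Sigma$ be admissible fans. Finitely many elementary subdivisions turn $\Sigma_0$ into a smooth fan which refines $\Sigma$.
\end{lemma}
\begin{proof}
Subdivide $\Sigma_0$ at a rational interior point of each cone, one orbit at a time and in order of decreasing dimension. When the original $k$-dimensional cones are treated, each current cone contains at most one of them. So these subdivisions are elementary. In the resulting simplicial fan $\Sigma_1$, the rays of any cone lie in distinct orbits. This property is preserved by elementary subdivisions. It implies that no cone contains two distinct translates of a nonzero vector, or of a nonzero cone. Hence from now on we may subdivide at any rational vector.

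Let $\sigma$ run over representatives of the orbits of maximal cones of $\Sigma_1$. Let $\Pi$ run over the finitely many facet hyperplanes of the maximal cones of $\Sigma$ that meet $\sigma\setminus\{0\}$. If a two-dimensional cone of the current fan lies in $\sigma$ and has its generators strictly on opposite sides of $\Pi$, subdivide at its intersection with $\Pi$. No other translate of the new ray lies in $\sigma$, and all new two-dimensional cones in $\sigma$ contain the new ray. So the number of cones of this kind decreases. At the end, every cone in $\sigma$ lies on one side of every $\Pi$, and the fan refines $\Sigma$.

Finally, apply the star subdivisions which lower multiplicities \cite[Section~2.6]{Ful}, one orbit at a time.
\end{proof}

\begin{proposition}\label{prop:fans}
Smooth admissible fans exist.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:refine} it is enough to find an admissible fan. Choose finitely many $n$-dimensional rational simplicial cones in $\Om\cup\{0\}$ whose translates cover $\Om$. These translates form a locally finite family $\mathcal F$. For $y\in\Om$, let $\mathcal A(y)$ be the finite set of facet hyperplanes of all members of $\mathcal F$ which meet, outside the origin, a member containing $y$. Let $c(y)$ be the relatively open cell of the arrangement $\mathcal A(y)$ which contains $y$.

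All points of $c(y)$ belong to the same members of $\mathcal F$. So the cells $c(y)$ form an invariant locally finite partition of $\Om$ into convex rational cones. If $z\neq0$ is a boundary point of $c(y)$, then $\mathcal A(z)\supset\mathcal A(y)$. Hence $c(z)$ lies in the boundary of $c(y)$. Choose equivariantly a rational ray in each cell. By induction on the dimension, join this ray to the already triangulated boundary of the cell. This gives an admissible fan.
\end{proof}

Let $\Sigma$ be a smooth admissible fan. Let $D$ be the complement of $T_N=N\otimes\C^*$ in the toric manifold of $\Sigma$. Define $\ord\colon T_N\to N_\R$ by $|z^m|^2=e^{-m(\ord z)}$, and put
\[
Y_\Sigma=\ord^{-1}(\Omega)\cup D .
\]
A maximal cone $\sigma=\langle e_1,\dots,e_n\rangle$ gives a chart $U_\sigma\cong\C^n$, in which
\begin{equation}\label{eq:chart}
Y_\Sigma\cap U_\sigma=\Big\{z:\ \prod_k|z_k|^{x_i(e_k)}<1\text{ for all } i\Big\}.
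\end{equation}
All exponents are positive. So this set is a pseudoconvex complete Reinhardt domain containing the coordinate hyperplanes, and in particular it is contractible. Each of these domains contains the connected set $\ord^{-1}(\Omega)$ as a dense subset. By van Kampen's theorem, $Y_\Sigma$ is simply connected.

Let $p\in D\cap U_\sigma$, and let $I$ be the set of indices $k$ with $z_k(p)=0$. For $z\in T_N$ tending to $p$ we have
\begin{equation}\label{eq:near}
\ord z=y_0+\sum_{k\in I}s_ke_k,\quad y_0\text{ bounded},\quad s_k\to+\infty .
\end{equation}
Hence, near $p$, the vector $\ord z$ stays in the cone over a compact subset of $\Om$, and $r(\ord z)\to\infty$.

\begin{proposition}
The quotient $X_\Sigma=Y_\Sigma/\Gamma$ is a compact complex manifold with fundamental group $\Gamma$.
\end{proposition}
\begin{proof}
The map $x/(1+r)\colon\ord^{-1}(\Omega)\to\R_{>0}^b$ is equivariant. By \eqref{eq:near}, near any point of $Y_\Sigma$ it takes values in a compact set. So the action is properly discontinuous. It is free because $\Gamma$ has no torsion.

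The set $\ord^{-1}\{r\le1\}$ is compact modulo $\Gamma$. For a maximal cone $\sigma$, the closure of $\ord^{-1}(\sigma\cap\{r\ge1\})$ in $U_\sigma$ is compact and lies in $Y_\Sigma$. Therefore the translates of one compact set cover $\ord^{-1}(\Omega)$. Their union is closed, so they cover $Y_\Sigma$.
\end{proof}

We call $X_\Sigma$ a \emph{Sankaran manifold}. If a smooth admissible fan $\Sigma'$ refines $\Sigma$, the toric morphism induces a modification $X_{\Sigma'}\to X_\Sigma$.

\section{Lee classes of Sankaran manifolds}
We identify $q\in\R^b$ with the class $\sum_iq_i\log\lambda_i\in H^1(X_\Sigma,\R)$. From now on, automorphy refers to the character $\chi=\lambda^{-q}$. The function $w=x^{-q}$ on $\Omega$ is automorphic, and so is $wr^{1+Q}$, which is homogeneous of degree one. Hence every positive continuous automorphic function of degree one on $\Om$ lies between two positive multiples of $wr^{1+Q}$.

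When $1+Q>0$, set
\[
\alpha_j=\frac{1+Q}{1-C_j},\quad \beta_{ij}=q_i+\alpha_jc_{ij}=q_i-(1+Q)a_{ij},\quad H_j=|v_j|^{\alpha_j}x^{-\beta_j},
\]
where $\beta_j=(\beta_{1j},\dots,\beta_{bj})$. One has
\begin{equation}\label{eq:sum}
\sum_i\beta_{ij}=\alpha_j-1 ,
\end{equation}
and $H_j$ is automorphic and homogeneous of degree one. By definition, $q\in\Lambda$ if and only if $1+Q>0$ and all $\beta_{ij}$ are positive. In that case $q_i>0$ and $\alpha_j>1$.

\begin{definition}
A \emph{$q$-polarization} of an admissible fan is a family of real linear forms $m_\sigma$, indexed by the maximal cones, with the following properties.
\begin{enumerate}[i)]
\item $m_{\gamma\sigma}=\chi(\gamma)\,m_\sigma\circ\gamma^{-1}$ for all $\gamma\in\Gamma$.
\item $m_\sigma\le m_\tau$ on $\tau$, with equality exactly on $\sigma\cap\tau$.
\end{enumerate}
\end{definition}

Given a $q$-polarization, the function $h=\sup_\sigma m_\sigma$ is finite on $\Om$, hence on its convex hull $\Omega$. It is convex, continuous, automorphic and homogeneous of degree one. On $\Om$ it equals $m_\sigma$ exactly on $\sigma$. We also refer to $h$ as the polarization.

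We first find an obstruction which only involves currents, so that it applies to all bimeromorphic models.

\begin{proposition}\label{prop:current}
Suppose that $Y_\Sigma$ has an automorphic closed positive $(1,1)$-current $S$ which is a Kähler form outside a proper analytic subset. Then $1+Q>0$ and $\beta_{ij}\ge0$ for all $i,j$.
\end{proposition}
\begin{proof}
Let $\bar S$ be the average of $S$ under the compact torus $\T\subset T_N$. It is automorphic, since $\Gamma$ normalizes $\T$. By \eqref{eq:chart}, on $Y_\Sigma\cap U_\sigma$ we can write $\bar S=dd^cu_\sigma$ with $u_\sigma$ plurisubharmonic and $\T$-invariant. Thus $u_\sigma=\varphi_\sigma\circ\ord$ for a convex function $\varphi_\sigma$ on $\Omega$. These functions differ from each other by affine functions. Let $\varphi$ be one of them. Then $\varphi\circ\gamma-\chi(\gamma)\varphi$ is affine for each $\gamma$.

A $\T$-orbit in $T_N$ is totally real of dimension $n$, so it is not contained in a proper analytic subset. Therefore $\bar S$ dominates a positive definite form near each such orbit. Hence $\varphi$ is strictly convex.

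Consider the recession function
\[
h(y)=\lim_{s\to\infty}\varphi(sy)/s,\quad y\in\Omega .
\]
It is convex and homogeneous of degree one, and $\varphi(y'+y)\le\varphi(y')+h(y)$ for $y,y'\in\Omega$. If $y\in\sigma\setminus\{0\}$, the set $\ord^{-1}\{sy:s\ge1\}$ is relatively compact in $Y_\Sigma\cap U_\sigma$. So $\varphi_\sigma(sy)$ is bounded above. It follows that $h$ is finite on $\Om$, hence on $\Omega$. Moreover, $h\circ\gamma-\chi(\gamma)h$ is linear.

Next we study $h$ on $L$. For $|x_i'|\le x_i/2$, put
\[
\Delta(x,x')=\varphi(x+x',0)+\varphi(x-x',0)-2\varphi(x,0).
\]
This function is continuous and automorphic. By cocompactness and strict convexity there are constants $0<c<C$ with
\[
0\le\Delta(x,x')\le Cx^{-q},\quad \Delta(x,x/2)\ge cx^{-q}.
\]
Since $h$ is homogeneous, $\Delta(sx,sx/2)/s\to0$ as $s\to\infty$. The lower bound then gives $1+Q>0$. Now the upper bound gives $\Delta(sx,sx')/s\to0$ for all $x'$. Hence $h$ is linear on $L$. Subtracting a linear function from $\varphi$, we may assume that $h=0$ on $L$. By subadditivity and continuity, $h$ is then nonincreasing in each $x_i$.

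Put $k(x,v)=h(x,v)+h(x,-v)\ge0$. The linear function $h\circ\gamma-\chi(\gamma)h$ vanishes on $L$, so it is odd in $v$. Hence $k$ is automorphic.

Fix $j$. We claim that $k$ does not vanish identically on $\R_{>0}^b\times V_j$. Otherwise, for $0\ne v\in V_j$, the two nonincreasing functions $h(\cdot,v)$ and $h(\cdot,-v)$ would be opposite constants. Adding the inequalities $\varphi(y+(x,\pm v))\le\varphi(y)+h(x,\pm v)$ and letting $x\to0$, we would get
\[
\varphi(y+(0,v))+\varphi(y-(0,v))\le2\varphi(y).
\]
This contradicts strict convexity.

The function $k/H_j$ on $\R_{>0}^b\times(V_j\setminus\{0\})$ is continuous and invariant under $\Gamma$ and under dilations. So it attains a positive maximum, at a point $y$. Fix $i$, and let $y_s$ be obtained from $y$ by multiplying $x_i$ by $s\in(0,1]$. Then
\begin{equation}\label{eq:max}
k(y)\le k(y_s)\le\frac{H_j(y_s)}{H_j(y)}\,k(y)=s^{-\beta_{ij}}k(y).
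\end{equation}
Hence $\beta_{ij}\ge0$.
\end{proof}

For smooth forms we can say more.

\begin{proposition}\label{prop:necessary}
If $q$ is a Lee class of $X_\Sigma$, then $q\in\Lambda$ and $\Sigma$ has a $q$-polarization.
\end{proposition}
\begin{proof}
Apply the previous proof to an automorphic Kähler form, and keep its notation. Now $u_\sigma$ is smooth and strictly plurisubharmonic. The recession function of $\varphi_\sigma$ is $h-m_\sigma$ for some linear form $m_\sigma$. It vanishes on $\sigma$, because $\varphi_\sigma(sy)$ is bounded for $y\in\sigma\setminus\{0\}$ and $s\ge1$.

Let $y\in\Omega\setminus\sigma$. Then the $l$-th coordinate of $y$ in the basis $e_1,\dots,e_n$ is negative for some $l$. Since $u_\sigma$ is nondecreasing in the modulus of each variable,
\[
u_\sigma(z)\ge u_\sigma(0,\dots,0,z_l,0,\dots,0).
\]
The right side is a radial strictly subharmonic function on $\C$. So it grows at least like a positive multiple of $\log|z_l|$, and $h(y)>m_\sigma(y)$. We have shown that
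\begin{equation}\label{eq:support}
h\ge m_\sigma\text{ on }\Omega,\text{ with equality exactly on }\sigma\setminus\{0\}.
\end{equation}

Suppose that $\beta_{ij}=0$. By \eqref{eq:max}, $k(y_s)$ is independent of $s$. Both summands of $k$ are monotone in the same direction, so $h(y_s)$ is independent of $s$ too. Choose a maximal cone $\sigma$ containing $y_{1/2}$. The function $s\mapsto(h-m_\sigma)(y_s)$ is affine and nonnegative, and it vanishes at $s=1/2$. So it vanishes identically, and $y_s\in\sigma$ for all $s$. Letting $s\to0$, we find a nonzero point of $\sigma$ with $x_i=0$. This is impossible, so $q\in\Lambda$.

It remains to make $h$ automorphic. No $\nu_j$ equals $\chi$, since $c_j=-q$ would give $\beta_{ij}=(1-\alpha_j)q_i<0$. Choose $\gamma_0$ with $\nu_j(\gamma_0)\ne\chi(\gamma_0)$ for all $j$. The operator $\ell\mapsto\ell\circ\gamma_0-\chi(\gamma_0)\ell$ on $V^*$ is invertible. After subtracting an element of $V^*$ from $h$ and from all $m_\sigma$, we therefore have $h\circ\gamma_0=\chi(\gamma_0)h$. As $\Gamma$ is abelian, each $h\circ\gamma-\chi(\gamma)h\in V^*$ lies in the kernel of this operator, so it is zero. By \eqref{eq:support}, the $m_\sigma$ form a $q$-polarization.
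\end{proof}

\section{Construction of LCK metrics}
In this section $q\in\Lambda$. For a linear form $m$ we write $\gamma\cdot m=\chi(\gamma)\,m\circ\gamma^{-1}$. We call $m$ \emph{decreasing} if
\[
m(x,v)=-\sum_it_ix_i+\ell(v)\quad\text{with all } t_i>0 .
\]
The following lemma will allow us to handle infinitely many cones at once.

\begin{lemma}\label{lem:finite}
Let $m$ be decreasing, let $K\subset\Omega$ be compact and let $c>0$. Then $\max_K\gamma\cdot m\ge c$ for only finitely many $\gamma$. Moreover, $0$ lies in the closure of $\Gamma\cdot m$.
\end{lemma}
\begin{proof}
Put $T_i=\chi/\lambda_i$ and $S_j=\chi/\nu_j$. The matrix $(\delta_{il}+q_l)$ has determinant $1+Q>0$. So $T=(T_1,\dots,T_b)$ embeds $\Gamma$ as a lattice in $\R_{>0}^b$. By \eqref{eq:sum},
\begin{equation}\label{eq:ST}
S_j=\prod_iT_i^{\beta_{ij}/\alpha_j},
\end{equation}
where the exponents are positive and have sum less than one. There are positive constants $C',c'$ such that, on $K$,
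\[
\gamma\cdot m\le C'\sum_jS_j(\gamma)-c'\sum_iT_i(\gamma).
\]
Suppose that the right side is at least $c$. Since the products in \eqref{eq:ST} have degree less than one, all $T_i(\gamma)$ are bounded above. Also, some $S_j(\gamma)$ is bounded away from zero. Since all exponents are positive, every $T_i(\gamma)$ is then bounded away from zero. This leaves finitely many $\gamma$.

For the last assertion, let all $T_i(\gamma)$ tend to zero and use \eqref{eq:ST} again.
\end{proof}

\begin{lemma}\label{lem:h}
Let $h$ be a $q$-polarization of an admissible fan. Then every $m_\sigma$ is decreasing, $h=0$ on $L$, and $h>0$ on $\Om$.
\end{lemma}
\begin{proof}
We have $|h|\le Cwr^{1+Q}$ on $\Om$, so $h=0$ on $L$ by continuity. Hence $h$ is nonincreasing in each $x_i$, and the coefficients $t_i$ of $m_\sigma$ are nonnegative.

Suppose that $t_i=0$. Let $f_i$ be the $i$-th basis vector of $\R^b$, and take $y\in\sigma\setminus\{0\}$. For $s>0$,
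\[
h(y)=m_\sigma(y+sf_i)\le h(y+sf_i)\le h(y).
\]
So $y+sf_i\in\sigma$ for all $s>0$, and $f_i\in\sigma$. This is impossible, because $f_i\notin\Om$.

Thus all $m_\sigma$ are decreasing. The last assertion of Lemma~\ref{lem:finite} gives $h\ge0$. Finally, $h$ is strictly decreasing in $x_1$ on $\Om$, so it is positive there.
\end{proof}

We can now describe all Lee classes of a given Sankaran manifold.

\begin{theorem}\label{thm:lee}
Let $\Sigma$ be a smooth admissible fan. A class $q\in H^1(X_\Sigma,\R)$ is the Lee class of an LCK metric if and only if $q\in\Lambda$ and $\Sigma$ has a $q$-polarization.
\end{theorem}
\begin{proof}
One implication is Proposition~\ref{prop:necessary}. For the other one we construct a potential near $D$ and a potential near $L$, and then we glue them.

\emph{Step 1: potentials on the charts.} Let $\sigma=\langle e_1,\dots,e_n\rangle$ be a maximal cone, with dual basis $e_k^*$. Let $\sigma_k$ be the other maximal cone containing the facet opposite to $e_k$. Then $m_{\sigma_k}=m_\sigma-d_ke_k^*$ with $d_k>0$. By Lemma~\ref{lem:h} we can choose $\eps_\sigma>0$ such that $\eps_{\gamma\sigma}=\chi(\gamma)\eps_\sigma$ and
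\[
\eps_\sigma\le\tfrac12\min_kd_k,\qquad (2+\log(n+1))\,\eps_\sigma\le\tfrac14h\ \text{ on }\sigma\cap\{r\ge\tfrac12\}.
\]
Put $m_{\sigma,0}=m_\sigma$ and $m_{\sigma,k}=m_\sigma-\eps_\sigma e_k^*$. The form $m_{\sigma,k}$ is a convex combination of $m_\sigma$ and $m_{\sigma_k}$, in which $m_\sigma$ has weight at least $1/2$. So it is decreasing, and
\begin{equation}\label{eq:gap}
h-m_{\sigma,k}\ge\tfrac12(h-m_\sigma)\ge0,\quad 0\le k\le n.
\end{equation}
Define
\[
\psi_\sigma=m_\sigma+\eps_\sigma\Big(\log\Big(1+\sum_ke^{-e_k^*}\Big)-\log(n+1)-1\Big).
\]
Up to an additive constant, $(\psi_\sigma-m_\sigma)\circ\ord$ is the function $\eps_\sigma\log(1+\sum_k|z_k|^2)$, which is smooth and strictly plurisubharmonic on $U_\sigma$. We have $\psi_{\gamma\sigma}\circ\gamma=\chi(\gamma)\psi_\sigma$, and
\begin{equation}\label{eq:bounds}
\begin{aligned}
\psi_\sigma+\eps_\sigma&\le\max_{0\le k\le n}m_{\sigma,k}\le h&&\text{on }\Omega,\\
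\psi_\sigma-\eps_\sigma&\ge\tfrac34h&&\text{on }\sigma\cap\{r\ge\tfrac12\}.
\end{aligned}
\end{equation}

\emph{Step 2: the potential near $D$.} On $\{r>1/2\}$ put $\mu=\sup_\tau(\psi_\tau-\eps_\tau)$, so that $\mu\ge\frac34h$. Call $\sigma$ \emph{active} at a point if $\psi_\sigma+\eps_\sigma>\mu$ there.

Let $K\subset\Om$ be compact. The forms $m_{\sigma,k}$ fall into finitely many orbits. By Lemma~\ref{lem:finite}, for all but finitely many $\sigma$ we have $\max_km_{\sigma,k}\le h/2$ on $K$, hence on the cone over $K$. By \eqref{eq:bounds}, only finitely many $\sigma$ are active at some point of this cone with $r>1/2$. So we can define
\[
\varphi_1=M_{\eps}\big((\psi_\sigma)_\sigma\big)\quad\text{on }\{r>\tfrac12\},
\]
using at each point any finite set of cones that contains the active ones. The function $\varphi_1$ is smooth and automorphic, its Hessian is positive definite, and
\[
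\tfrac34h\le\varphi_1\le h .
\]

We claim that $dd^c(\varphi_1\circ\ord)$ extends across $D$ as a Kähler form. Let $p\in D\cap U_{\sigma_0}$, and let $\tau=\langle e_k:k\in I\rangle$ be the face of $\sigma_0$ given by \eqref{eq:near}. By that formula, only finitely many cones are active near $p$. Also, $\mu-m_{\sigma_0}\ge\psi_{\sigma_0}-\eps_{\sigma_0}-m_{\sigma_0}$ is bounded below.

Suppose first that $\sigma$ does not contain $\tau$. By \eqref{eq:gap}, each form $m_{\sigma,l}-m_{\sigma_0}$ is nonpositive on all $e_k$ with $k\in I$, and it is negative on those which are not in $\sigma$. By \eqref{eq:near} and \eqref{eq:bounds}, $(\psi_\sigma-m_{\sigma_0})(\ord z)\to-\infty$ as $z\to p$. So $\sigma$ is not active in a smaller neighbourhood of $p$.

Suppose now that $\sigma\supset\tau$. Then $p\in U_\sigma$. The form $m_\sigma-m_{\sigma_0}$ vanishes on $\tau$, so $(m_\sigma-m_{\sigma_0})\circ\ord$ is pluriharmonic near $p$. Hence $(\psi_\sigma-m_{\sigma_0})\circ\ord$ is smooth and strictly plurisubharmonic near $p$.

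Thus $(\varphi_1-m_{\sigma_0})\circ\ord$ is, near $p$, a regularized maximum of finitely many smooth strictly plurisubharmonic functions. This proves the claim.

\emph{Step 3: the potential near $L$.} Since $h$ is comparable to $wr^{1+Q}$, we can choose $A>0$ and then $R>1$ with
\[
Aw\ge2h\ \text{ on }\{r\le1\},\qquad \tfrac34h\ge2(A+1)w\ \text{ on }\{r\ge R\}.
\]
As in the potential of Oeljeklaus and Toma \cite{OT}, we add to a monomial in $x$ a quadratic term in $v$:
\[
\varphi_0=Aw+\delta\,w\sum_jx^{-2c_j}|v_j|^2 .
\]
This function is automorphic. All $q_i$ are positive, so the Hessian of $w$ is positive semidefinite with kernel $V$. The Hessian of the second term is positive definite on $V$. The set $\{r\le R+1\}$ is compact modulo $\Gamma$. Hence, for small $\delta>0$, the Hessian of $\varphi_0$ is positive definite on this set, and $Aw\le\varphi_0\le(A+1)w$ there.

\emph{Step 4: gluing.} We have $\varphi_0\ge2\varphi_1$ for $1/2<r<1$, and $\varphi_1\ge2\varphi_0$ for $R<r<R+1$. Therefore
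\[
\varphi=\begin{cases}\varphi_0&\text{if } r<1,\\ \widetilde M(\varphi_0,\varphi_1)&\text{if } 1/2<r<R+1,\\ \varphi_1&\text{if } r>R\end{cases}
\]
is a well-defined smooth automorphic function on $\Omega$ with positive definite Hessian. By Step~2, $dd^c(\varphi\circ\ord)$ extends to an automorphic Kähler form on $Y_\Sigma$.
\end{proof}

\section{Construction of polarized fans}
We now show that every $q\in\Lambda$ polarizes some fan. The first fan will be a Delaunay decomposition for the function $H=\sum_jH_j$.

\begin{proposition}\label{prop:delaunay}
For every $q\in\Lambda$ there is an admissible fan with a $q$-polarization.
\end{proposition}
\begin{proof}
We identify the rays of $\Omega$ with their points in the affine hyperplane $\mathbb A=\{\sum_ix_i=1\}$, which we equip with a Euclidean metric. Write
\[
H_j=\frac{|v_j|^{\alpha_j}}{G_j^{\alpha_j-1}},\quad G_j=x^{\beta_j/(\alpha_j-1)} .
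\]
By \eqref{eq:sum}, $G_j$ is a geometric mean with positive weights. So it is concave, and it is strictly concave in $x$ on $\mathbb A$. The function $(u,t)\mapsto|u|^{\alpha_j}/t^{\alpha_j-1}$ is convex, and it is strictly decreasing in $t$ for $u\neq0$. Hence $H$ is convex. Moreover,
\begin{equation}\label{eq:strict}
H\Big(\frac{y+y'}2\Big)<\frac{H(y)+H(y')}2
\end{equation}
for distinct $y\in\mathbb A\cap\Om$ and $y'\in\mathbb A\cap\Omega$. Indeed, if $x=x'$, this follows from $\alpha_j>1$. If $x\ne x'$, it follows from the strict concavity of $G_j$ for an index $j$ with $v_j\ne0$.

Choose a compact set $K\subset\mathbb A\cap\Om$ which meets every orbit of rays. Write $K_s$ for its closed $s$-neighbourhood in $\mathbb A$, and fix $\delta>0$ with $K_{2\delta}\subset\Om$. By compactness, for $y\in K$ and $|y'-y|=\delta$ the two sides of \eqref{eq:strict} differ by at least some $\eta>0$. Choose $\rho<\delta/2$ such that $H$ varies by less than $\eta$ on each ball of radius $\rho$ centred in $K_\delta$.

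Let $E$ be a union of finitely many orbits of rational rays in $\Om$. The set $E'=E\cap K_{2\delta}$ is finite. We take $E$ so dense that $K$ lies in the convex hull of $E'$, and every half-ball of radius $\rho$ centred in $K_\delta$ meets $E'$.

Let $y\in K$. A facet of the lower convex hull of the graph of $H|_{E'}$ gives a linear form $m$ with $m\le H$ on $E'$, such that the points of $E'$ where $m=H$ span an $n$-dimensional cone $\sigma_m$ containing $y$. By convexity, $m(y)\ge H(y)$.

We claim that the convex set $\{m\ge H\}\cap\mathbb A$ lies in the open ball of radius $\delta$ around $y$. Otherwise it contains a point $y'$ with $|y'-y|=\delta$. At the midpoint $z$ of $y$ and $y'$ we then have $m(z)\ge H(z)+\eta$. So $m>H$ on a half-ball of radius $\rho$ centred at $z$ on which $m\ge m(z)$. This half-ball meets $E'$, which is a contradiction.

It follows that $\sigma_m\subset\Om\cup\{0\}$, that $m\le H$ on all of $E$, and that $\sigma_m$ is spanned by all the rays of $E$ where $m=H$. Only finitely many forms $m$ arise in this way. Since $H$ is automorphic, their translates $\gamma\cdot m$ have the same three properties, with $\sigma_{\gamma\cdot m}=\gamma\sigma_m$. The resulting cones cover $\Om$.

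Let $m$ and $m'$ be two of these translates. On the generators of $\sigma_{m'}$ we have $m\le H=m'$. So $m\le m'$ on $\sigma_{m'}$, with equality exactly on the face spanned by the rays of $E$ where $m=m'=H$. By symmetry, this face is $\sigma_m\cap\sigma_{m'}$, and it is also a face of $\sigma_m$. Thus the cones $\sigma_m$ and their faces form an admissible fan, and the forms $m$ are a $q$-polarization.
\end{proof}

To subdivide this fan we need a local test for polarizations. A \emph{wall} is a cone of dimension $n-1$.

\begin{lemma}\label{lem:local}
Let $q\in\Lambda$. Let $h$ be a positive automorphic function on $\Om$ which is linear on each cone of an admissible fan and strictly convex across each wall. Then $h$ defines a $q$-polarization. Consequently, if an admissible fan has a $q$-polarization, so does every elementary subdivision of it.
\end{lemma}
\begin{proof}
Since $h\le Cwr^{1+Q}$, the function $h$ extends continuously by zero to $L$. A generic segment in $\Omega$ meets $L$ in at most one point, and elsewhere it passes between maximal cones through interiors of walls. On such a segment $h$ is locally convex off $L$, and at a point of $L$ it attains its minimum. So $h$ is convex on generic segments, and hence on $\Omega$.

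Let $m_\sigma$ be the linear form which equals $h$ on a maximal cone $\sigma$. Then $h\ge m_\sigma$ on $\Omega$. The set where equality holds is convex and contains $\sigma\setminus\{0\}$. It cannot be larger, because $h$ is strictly convex across each facet of $\sigma$. This proves the first assertion.

Now let $h$ be a polarization, and consider the elementary subdivision at $e$. Define a continuous function $u$ on $\Om$ as follows. On a maximal cone containing $e$, let $u=\min_F\ell_F/\ell_F(e)$, where $\ell_F=0$ are the equations of the facets not containing $e$. On all other cones let $u=0$. Then $u$ is linear on the cones of the subdivided fan, and it is strictly concave across the new walls inside the old cones that contain $e$. Put
\[
h'=h-\eps\sum_\gamma\chi(\gamma)\,u\circ\gamma^{-1}.
\]
On each old cone at most one term of the sum is nonzero. There are finitely many orbits of walls, and $h>0$ by Lemma~\ref{lem:h}. So $h'$ satisfies the hypotheses of the first assertion for small $\eps>0$.
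\end{proof}

We are ready to solve the existence problem up to bimeromorphism.

\begin{theorem}\label{thm:main}
For a Sankaran manifold $X_\Sigma$ the following conditions are equivalent.
\begin{enumerate}[i)]
\item $X_\Sigma$ is bimeromorphic to a compact LCK manifold.
\item $\kappa<1$.
\item $X_{\Sigma'}$ is LCK for some smooth admissible refinement $\Sigma'$ of $\Sigma$.
\end{enumerate}
If they hold, the Lee classes of the manifolds $X_{\Sigma'}$, as $\Sigma'$ varies over these refinements, are exactly the points of $\Lambda$.
\end{theorem}
\begin{proof}
Assume i), and let $X'$ be the LCK model. Choose a smooth compact $Z$ with modifications $Z\to X'$ and $Z\to X_\Sigma$. They induce isomorphisms of fundamental groups, so they lift to modifications of the universal covers. Pull back the automorphic Kähler form of the cover of $X'$ and push it forward to $Y_\Sigma$. The resulting current satisfies the hypotheses of Proposition~\ref{prop:current}, for some $q$. Hence $1+Q>0$ and $q_i\ge a_i(1+Q)$ for all $i$. Summing over $i$, we get
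\[
\kappa\le\frac{Q}{1+Q}<1 .
\]

Assume ii). Choose $p_i>a_i$ with $\sum_ip_i<1$. Then $p/(1-\sum_ip_i)\in\Lambda$, so $\Lambda$ is not empty. Let $q$ be any point of $\Lambda$. By Proposition~\ref{prop:delaunay}, Lemma~\ref{lem:refine} and Lemma~\ref{lem:local}, some smooth admissible refinement $\Sigma'$ of $\Sigma$ has a $q$-polarization. By Theorem~\ref{thm:lee}, $q$ is a Lee class of $X_{\Sigma'}$. This proves iii). It also proves the last assertion, since by the same theorem all Lee classes lie in $\Lambda$.

Clearly iii) implies i).
\end{proof}

\section{Sankaran manifolds of small and large dimension}
In this section $\Gamma$ is a group of rank $b$ of totally positive units in a totally real field of degree $n$. Thus $g=n-b$. Sankaran works under the following hypothesis, called \emph{Assumption~C} (we use the formulation of \cite{BO}): for each $\gamma\neq1$ there is an index $i\le b$ such that the numbers
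\[
\log\lambda_i(\gamma)-\log\nu_j(\gamma),\quad 1\le j\le g,
\]
are nonzero and of the same sign. We say that the \emph{open form} of Assumption~C holds if this is true for all nonzero elements of $\Gamma\otimes\R$.

The open form implies our two standing assumptions. For the first one, an element of $\Gamma\otimes\R$ with all $\log\lambda_i=0$ must vanish, since its $\log\nu_j$ have sum zero. For the second one, take the element with all $\log\lambda_i=1$ and use \eqref{eq:det}.

\begin{proposition}\label{prop:C}
Under the standing assumptions, the open form of Assumption~C holds if and only if
\begin{equation}\label{eq:pair}
\sum_i\max(a_{ij},a_{ik})<1\quad\text{for all } j,k .
\end{equation}
\end{proposition}
\begin{proof}
Use $\ell=\log\lambda$ as a coordinate on $\Gamma\otimes\R$. The assumption fails at $\ell\ne0$ if and only if there are $j,k$ with
\[
c_j\cdot\ell\ge\max_i\ell_i,\qquad c_k\cdot\ell\le\min_i\ell_i .
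\]
Since $C_j,C_k<1$, this cannot happen when all $\ell_i$ are equal. After rescaling we can therefore write $\ell_i=t+u_i$, with $\min_iu_i=0$ and $\max_iu_i=1$. The two inequalities become
\[
t+1\le\sum_ia_{ij}(1-u_i),\qquad t\ge-\sum_ia_{ik}u_i .
\]
They have a common solution $t$ if and only if
\[
\sum_i\big(a_{ij}(1-u_i)+a_{ik}u_i\big)\ge1 .
\]
The maximum of the left side on $[0,1]^b$ is the sum in \eqref{eq:pair}, and it is attained at a vertex. At the vertices $(0,\dots,0)$ and $(1,\dots,1)$ the value is less than one, because $\sum_ia_{ij}=-C_j/(1-C_j)<1$ for every $j$. So if the maximum is at least one, it is attained at a vertex with $\min_iu_i=0$ and $\max_iu_i=1$. The claim follows.
\end{proof}

The condition $\kappa<1$ is obtained from \eqref{eq:pair} by taking the maximum over all indices $j$ instead of two. This has the following consequences.

\begin{corollary}\label{cor:small}
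Suppose that the open form of Assumption~C holds, and that $b\le2$ or $b\ge n-2$. Then every Sankaran manifold associated with $\Gamma$ has a toric modification which is LCK. In particular, this is the case whenever $n\le5$.
\end{corollary}
\begin{proof}
If $b\le2$ or $g\le2$, then $\kappa$ is one of the sums in \eqref{eq:pair}. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}
Let $F$ be a totally real field of degree $n$, and let $1\le b<n$.
\begin{enumerate}[i)]
\item The field $F$ gives LCK Sankaran manifolds with fundamental group $\Z^b$.
\item If $3\le b\le n-3$, it also gives Sankaran manifolds with fundamental group $\Z^b$ which are not bimeromorphic to any LCK manifold.
\end{enumerate}
In both cases the group of units can be chosen to satisfy the open form of Assumption~C.
\end{corollary}
\begin{proof}
By Dirichlet's theorem, the logarithms of the totally positive units form a lattice in the hyperplane of $\R^n$ where the sum of the coordinates is zero. So the $b$-dimensional subspaces spanned by units are dense in the Grassmannian of this hyperplane. Hence every real matrix $(c_{ij})$ with $\sum_jc_{ij}=-1$ is a limit of matrices coming from groups of units. It is therefore enough to give matrices that satisfy the required strict inequalities. We then take for $N$ the ring of integers and use Proposition~\ref{prop:fans}.

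For i), take $c_{ij}=-1/g$. Then $C_j=-b/g$ and $a_{ij}=1/n$, so $\kappa=b/n<1$.

For ii), subtract $(3\delta_{ij}-1)/4$ from the entries of this matrix with $i,j\le3$. The row and column sums do not change. With $\eps=g/(4n)$, we now have $a_{ij}=1/n+\eps(3\delta_{ij}-1)$ for $i,j\le3$, and $a_{ij}=1/n$ otherwise. The largest sum in \eqref{eq:pair} is $b/n+3\eps<1$, whereas $\kappa=b/n+6\eps>1$.

The assertions follow from Proposition~\ref{prop:C} and Theorem~\ref{thm:main}.
\end{proof}

\section{Final remarks}
The criterion of Theorem~\ref{thm:lee} is a finite one. By Lemmas~\ref{lem:h} and~\ref{lem:local}, for $q\in\Lambda$ a polarization of a smooth fan amounts to one positive number for each orbit of rays, subject to one strict linear inequality for each orbit of walls. The coefficients depend continuously on $q$. In particular, the Lee classes of a Sankaran manifold form an open set.

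The simplest case is $b=n-1$, where $\Gamma$ has finite index in the group of all units. Then $c_{i1}=-1$ and $a_i=1/n$, so
\[
\Lambda=\{q:\ nq_i>1+Q\text{ for all } i\}.
\]
This is an open simplicial cone with vertex $(1,\dots,1)$. For a totally real cubic field we obtain LCK threefolds with fundamental group $\Z^2$, whose Lee classes together fill the region $2q_1-q_2>1$, $2q_2-q_1>1$. The LCK manifolds constructed here have no potential, since each wall gives a compact rational curve in the Kähler cover. For $b\ge2$ their fundamental group shows that they are neither Kato nor Oeljeklaus--Toma manifolds.

We point out two limits of our results. First, in Corollary~\ref{cor:small} we use the open form of Assumption~C. If the assumption is only imposed on the elements of $\Gamma$, the proof of Proposition~\ref{prop:C} gives \eqref{eq:pair} with a non-strict inequality. We do not know whether equality can then occur for a group of units. Theorem~\ref{thm:main} covers this case too, and it shows that there would be no LCK model. Second, we have not considered the manifolds of Battisti and Oeljeklaus \cite{BO}, in which the algebraic torus is replaced by a Cousin group.

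\end{document}
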